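# On the Division of Revenue Between Competing Sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sellers of identical goods compete for a buyer whose value is private. The leader commits to a menu of lotteries, the follower responds with his own menu, and the buyer may visit them in either order. Lucier and Saxena showed that, under a regularity assumption, the leader can secure a quarter of the monopoly revenue. They left open whether the follower is guaranteed anything when the leader commits optimally.

We answer this question. In every Stackelberg equilibrium, the follower earns more than $0.116$ of the monopoly revenue under their assumptions, and more than $1/17$ of it under an arbitrary prior. Both bounds come from a tight trade-off between the sellers: if a best-responding follower earns a fraction $\beta$ of the monopoly revenue, the leader earns at most a fraction $\beta\ln(1/\beta)$. Equalizer menus approach every point of this curve. Consequently, the upper bound of $1/e$ on the leader's share, previously known for a buyer with a known value, holds for every prior and is approached by some.

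## 1 Introduction

A seller who rations her good can make peace with a competitor. If she turns buyers away with some probability, her rival may prefer serving them at a high price to undercutting her. Commitment to lotteries can therefore generate revenue where posted prices generate none. We ask how that revenue is divided.

Suppose Alice commits to a mechanism, and Bob, who sells the same good, observes it and chooses his own. A buyer with a privately known value sees both mechanisms. He tries one seller and, if he leaves empty-handed, may try the other. Let $M$ be the revenue a monopolist could obtain.

Lucier and Saxena [LS25] introduced this game. For priors that are regular or have decreasing marginal revenue (DMR), they gave a single lottery that earns Alice $M/4$ and leaves Bob $M/2$. That lottery need not be her best commitment, and a better one might take much more from Bob. After their Theorem 3.1, they pose as an open question the problem of bounding Bob's revenue from below at an exact Stackelberg equilibrium. *Can an optimal commitment leave Bob with almost nothing? More generally, how much can Alice earn for a given amount left to Bob?*

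The difficulty is that Alice's optimal mechanism is unknown. Babaioff, Grofman, Lucier, and Saxena [BGLS26] recently found it for a buyer whose values are public, and even there it needs a continuum of lotteries. With private values, different types may also visit the sellers in different orders, and Bob's best response need not be a posted price.

We use the *equalizer method* of [BGLS26]. It takes Bob's revenue as a parameter, turns each of his deviations into a pointwise constraint, and integrates these constraints. The resulting bound is matched by a menu that keeps Bob indifferent among a continuum of deviations. They apply the method to Alice's allocation rule. We apply it to the allocation rule of the two sellers combined, which lets us bound the revenues without knowing either equilibrium mechanism.

### 1.1 Our Contribution

Throughout, the prior is any distribution with $0<M<\infty$. Our first result answers the question of Lucier and Saxena.

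**Theorem 1.1 (Bob's Revenue).** *In every Stackelberg equilibrium, Bob earns more than $M/17$. In the setting of [LS25], with a regular or DMR prior, he earns more than $0.116\,M$ and less than $0.7\,M$.*

The reason is that Alice cannot squeeze Bob without losing her own revenue. Call a response of Bob *adequate* if it earns at least as much as every posted price would. Every best response is adequate.

**Theorem 1.2 (Revenue Frontier).** *Fix any prior, any mechanism of Alice, and any adequate response of Bob. If they earn $\alpha M$ and $\beta M$ respectively, then*
$$\alpha\le\beta\ln\frac1\beta,$$
*where the right side is $0$ at $\beta=0$. In particular, Alice never earns more than $M/e$.*

Lucier and Saxena proved the bound $M/e$ for a point mass. Theorem 1.2 shows that no prior lets Alice exceed it. The frontier cannot be improved anywhere, even though Bob may use arbitrary lotteries.

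**Theorem 1.3 (Tightness).** *For all $\beta_0\in(0,1)$ and $\varepsilon>0$, there are a DMR prior and a mechanism of Alice such that adequate responses exist, and each of them gives*
$$|\beta-\beta_0|\le\varepsilon\qquad\text{and}\qquad\Big|\alpha-\beta_0\ln\frac1{\beta_0}\Big|\le\varepsilon.$$

**Corollary 1.4.** *For every $\varepsilon>0$, there is a DMR prior under which every Stackelberg equilibrium gives each seller a revenue within $\varepsilon M$ of $M/e$.*

The following table summarizes the bounds, as fractions of $M$.

| Quantity | Earlier work | This paper |
|---|---|---|
| Bob's equilibrium share, regular or DMR priors | open | more than $0.116$ |
| Bob's equilibrium share, all priors | open | more than $1/17$ |
| Alice's share, upper bound | $1/e$ for a point mass [LS25], sharpened there to about $0.352$ [BGLS26] | $1/e$ for every prior, and no smaller constant works |

The frontier is tight, but we do not claim that the constants in Theorem 1.1 are. The best guarantee for Bob lies between our lower bounds and $1/e$. We also do not determine Alice's worst-case share.

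### 1.2 Overview of our Proofs

**Combining the sellers.** From the buyer's side, two menus form a single mechanism. Let $\varphi(v)$ be the probability that type $v$ ends up with no good. By Myerson's payment identity, $\varphi$ determines the sum of the two revenues. We therefore bound this sum and then subtract Bob's revenue $r$.

**A constraint for every type.** Let $R(v)$ be a monopolist's revenue at price $v$. We show that $R(v)\varphi(v)\le r$ for all $v$. If type $v$ visits Bob first, this follows from Bob's deviation to the price $v$. If he visits Alice first, he treats her as a monopolist would be treated by a lower *effective value*, and we let Bob post that value instead. Integrating the constraint bounds the total revenue by $r(1+\ln(M/r))$.

**From the frontier to equilibrium.** The curve $\beta\ln(1/\beta)$ vanishes at both ends, so any guarantee for Alice keeps Bob's share away from $0$ and $1$. For regular and DMR priors we use the guarantee of [LS25]. For other priors we analyze one single lottery directly.

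**Matching the frontier.** We choose a prior whose revenue curve rises very slowly, and give Alice a slightly tilted equalizer. Each type then pays her at least a fixed multiple of $v\varphi(v)$, whichever seller he visits first. This controls all of Bob's mechanisms at once.

### 1.3 Additional Related Work

**Competing sellers with lotteries.** Our closest predecessors are [LS25] and [BGLS26]. Lucier and Saxena show that Alice can obtain $M/e$ under any prior if Bob may only post prices. The effective-value description of the buyer follows [BGLS26, Lemma 3.1]. Section 4 of that paper derives the curve $\beta\ln(1/\beta)$ for equal, publicly known values when the buyer must visit Alice first. Rationing to induce accommodation goes back to Gelman and Salop [GS83].

**Equal-revenue bounds.** Integrating a constraint of the form "price times probability is at most $r$" is a standard calculation; see, for example, Condorelli and Szentes [CS20]. Random posted prices sustain a constant fraction of monopoly profit under commitment [ACK+24] and in coarse correlated equilibria [NP10, MLJR26]. In those games the sellers choose prices, so the buyer has no order of lotteries to choose.

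**Followers in other markets.** Followers in games between mechanism designers need not have any guarantee. A seller who commits before a monopolist intermediary can leave him an arbitrarily small share [LRT+26].

**Scope and Organization.** Section 2 defines the model. Sections 3, 4, and 5 prove Theorems 1.2, 1.1, and 1.3, respectively. Appendix A contains one deferred proof.

## 2 Model and Preliminaries

We use the model of [LS25], without their restrictions on the prior.

**Priors.** The buyer wants one copy of the good. His value $v\ge0$ is drawn from a known distribution. Write
$$S(q)=\Pr[v\ge q],\qquad R(q)=qS(q),\qquad M=\sup_q R(q),$$
and assume $0<M<\infty$. The function $R$ is left-continuous and upper semicontinuous. We set $R(\infty)=0$. A prior with density $\rho$ is *regular* if $v-S(v)/\rho(v)$ is nondecreasing on its support. It is *DMR* if $v\rho(v)-S(v)$ is nondecreasing there, that is, if $R$ is concave there.

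**Mechanisms.** By the taxation principle, a mechanism is a compact menu of options $(\sigma,t)$. An option charges $t\ge0$ in expectation and *fails* to deliver the good with probability $\sigma$. Every menu contains the null option $(1,0)$. The posted price $q$ is the menu $\{(1,0),(0,q)\}$. Adding mixtures of options to a menu does not affect our arguments.

**Timing.** Alice chooses a menu, and then Bob does. The buyer takes an option from a seller of his choice. If it fails, he takes an option from the other seller. He maximizes expected value minus payments. Unless stated otherwise, he may break ties by any measurable rule. We write $\mathsf{rev}_A$ and $\mathsf{rev}_B$ for the expected revenues.

**Stackelberg Equilibrium.** In a Stackelberg equilibrium, Bob's strategy assigns a best response to every menu, and Alice's menu maximizes her revenue against this strategy. Our bounds hold for all equilibria, however Bob breaks ties. We do not address existence.

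**Cost Functions.** Alice's *cost function* is
$$f(u)=\min_{(\sigma,t)}\,(t+\sigma u),$$
with the minimum taken over her menu. It equals $u$ minus the utility that a buyer of value $u$ gets from her alone. Define $g$ in the same way for Bob. Both functions are concave and nondecreasing, and $0\le f(u),g(u)\le u$.

An option is *optimal at $u$* if it attains the minimum. Its failure probability is then a supergradient, so for $u>0$,
$$f'_+(u)\le\sigma\le f'_-(u),\tag{1}$$
where $f'_+$ and $f'_-$ are the right and left derivatives. The same holds for $g$.

## 3 The Revenue Frontier

This section proves Theorem 1.2. Fix menus with cost functions $f$ and $g$.

### 3.1 Understanding Buyer Behavior

Suppose type $v$ takes $(\sigma_1,t_1)$ and, upon failure, $(\sigma_2,t_2)$. His utility is $v$ minus the cost
$$t_1+\sigma_1(t_2+\sigma_2v).$$
If $\sigma_1=0$, the second option is irrelevant, and we take it to be optimal at $v$. Let $\varphi(v)=\sigma_1\sigma_2$ be the failure probability of his chosen plan, and let $P(v)$ be his total expected payment. Define
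$$h(v)=\min\{f(g(v)),\,g(f(v))\}.$$

**Lemma 3.1.** *For every $v>0$, the following hold.*

1. *The buyer's cost is $h(v)$. His second option is optimal at $v$. His first option is optimal at the effective value $g(v)$ if he visits Alice first, and at $f(v)$ if he visits Bob first.*
2. *If he visits Alice first, $f(g(v))=g(v)$, and $f(v)<v$, then $\varphi(v)=0$.*

*Proof.* Minimizing over the second option and then the first gives cost $f(g(v))$ when Alice is first, and $g(f(v))$ when Bob is first. This proves the first item.

In the second item, the buyer's choice of order gives $g(v)\le g(f(v))$. Thus $g$ is constant on $[f(v),v]$, and $g'_-(v)=0$. By (1), the option he takes from Bob never fails. ∎

We next write the combined mechanism as a mixture of posted prices, as in Myerson [Mye81]. For $y\in[0,1]$, let
$$q(y)=\sup\{u>0:\varphi(u)>y\}\in[0,\infty],$$
with $\sup\emptyset=0$.

**Lemma 3.2.** *The function $\varphi$ is nonincreasing, and*
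$$P(v)=\int_{\varphi(v)}^1q(y)\,dy,\qquad\qquad \mathsf{rev}_A+\mathsf{rev}_B\le\int_0^1R(q(y))\,dy.$$

*Proof.* The cost of each plan is affine in $v$, with slope equal to its failure probability. So $h$ is concave, and $\varphi(v)$ is a supergradient of $h$ at $v$. Hence $\varphi$ is nonincreasing and $h(v)=\int_0^v\varphi(u)\,du$.

If $y\ge\varphi(v)$, then $q(y)\le v$. Therefore
$$P(v)=h(v)-v\varphi(v)=\int_0^v\big(\varphi(u)-\varphi(v)\big)\,du=\int_{\varphi(v)}^1q(y)\,dy\le\int_0^1q(y)\,\mathbf 1[q(y)\le v]\,dy.$$
Taking expectations over $v$ finishes the proof. ∎

### 3.2 Constraints from Bob's Deviations

Suppose now that Bob's response is adequate, and let $r=\mathsf{rev}_B$.

**Lemma 3.3.** *For all $p>0$, we have $R(p)f'_-(p)\le r$.*

*Proof.* Let Bob deviate to a posted price $q>0$. We claim that every type $v>q$ pays him at least $qf'_+(q)$.

If this type visits Alice first, his effective value is $q$. By (1), her option fails with probability at least $f'_+(q)$, and he then pays Bob $q$.

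If he visits Bob first, then $\min\{f(v),q\}\le f(q)$. When $f(v)>q$, he buys from Bob with certainty. When $f(v)\le q$, we get $f(v)\le f(q)$, so $f'_+(q)=0$ and the claim is trivial.

Adequacy now gives $r\ge q\Pr[v>q]\,f'_+(q)$. Let $q\uparrow p$. ∎

The next lemma transfers this constraint from Alice's menu to the combined mechanism.

**Lemma 3.4.** *For all $v>0$, we have $R(v)\varphi(v)\le r$.*

*Proof.* Let $\sigma$ and $\tau$ be the failure probabilities of the options that type $v$ takes from Alice and Bob, so that $\varphi(v)=\sigma\tau$. We may assume both are positive.

Suppose he visits Bob first. Then Alice's option is optimal at $v$, so $\varphi(v)\le\sigma\le f'_-(v)$. Lemma 3.3 with $p=v$ gives the claim.

Suppose he visits Alice first, and let $b=g(v)\le v$. Bob's option is optimal at $v$ and its payment is nonnegative, so $0<\tau v\le b$. Alice's option is optimal at $b$, so $\sigma\le f'_-(b)$. Thus
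$$R(v)\varphi(v)=S(v)\cdot\tau v\cdot\sigma\le S(b)\cdot b\cdot f'_-(b)\le r,$$
by Lemma 3.3 with $p=b$. ∎

### 3.3 Proof of Theorem 1.2

Fix $y\in(0,1)$ with $0<q(y)<\infty$. Every $u\in(0,q(y))$ has $\varphi(u)>y$, so Lemma 3.4 gives $R(u)\le r/y$. By left-continuity, $R(q(y))\le r/y$. This also holds when $q(y)\in\{0,\infty\}$, since then $R(q(y))=0$. By Lemma 3.2,
$$\mathsf{rev}_A+r\le\int_0^1\min\Big\{M,\frac ry\Big\}\,dy.$$
In particular $r\le M$, and the integral equals $r+r\ln(M/r)$, or $0$ if $r=0$. Subtracting $r$ and dividing by $M$ gives $\alpha\le\beta\ln(1/\beta)$. The right side is maximized uniquely at $\beta=1/e$, where it equals $1/e$. ∎

## 4 Bob's Revenue at Equilibrium

To prove Theorem 1.1, we combine the frontier with lower bounds on Alice's revenue. The first is due to Lucier and Saxena.

**Theorem 4.1 ([LS25, Theorem 3.1]).** *Suppose the prior has a density and a revenue-maximizing price, and is regular or DMR. Suppose the buyer breaks ties in favor of his allocation from Bob, and then from Alice. For every $\varepsilon>0$, Alice has a single-lottery menu that earns at least $(1/4-\varepsilon)M$ against every best response.*

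For other priors, we use the following auxiliary bound. Its constant is not optimized, and its proof is in Appendix A.

**Proposition 4.2.** *For every prior and every $\varepsilon>0$, Alice has a single-lottery menu that earns at least $(1/6-\varepsilon)M$ against every adequate response.*

*Proof of Theorem 1.1.* Consider a Stackelberg equilibrium with revenues $\alpha M$ and $\beta M$. Alice could deviate to the menu of Proposition 4.2 for any $\varepsilon>0$, so $\alpha\ge1/6$. By Theorem 1.2,
$$\psi(\beta):=\beta\ln(1/\beta)\ge1/6.$$
The function $\psi$ increases on $[0,1/e]$ and decreases on $[1/e,1]$. Since $\ln17<2.8333<17/6$, we have $\psi(1/17)<1/6$. Hence $\beta>1/17$.

In the setting of Theorem 4.1, the same argument gives $\psi(\beta)\ge1/4$. Since $\psi(0.116)<0.2499$ and $\psi(0.7)<0.2497$, we obtain $0.116<\beta<0.7$. ∎

This proof uses Alice's optimality only to bound $\alpha$ from below. Approximately optimal commitments therefore give Bob approximately the same guarantees.

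## 5 Equalizers that Approach the Frontier

This section proves Theorem 1.3 and Corollary 1.4. Fix $\beta_0\in(0,1)$ and put $M=1/\beta_0$. For a small $\eta>0$, set
$$\delta=\eta^2,\qquad\gamma=(1-\eta)\delta,\qquad H=M^{1/\delta}.$$

**The Prior.** Define the prior through its revenue curve:
$$R(q)=\begin{cases}q,&0\le q\le1,\\ q^\delta,&1\le q\le H,\\ M(2-q/H),&H\le q\le2H,\\ 0,&q\ge 2H.\end{cases}$$
Then $S(q)=R(q)/q$ is continuous, piecewise smooth, and nonincreasing from $1$ to $0$. The prior has a density, which equals $(1-\delta)v^{\delta-2}$ on $(1,H)$. It is DMR because $R$ is concave on $[0,2H]$. Its monopoly revenue is $R(H)=M$.

**Definition 5.1 (Tilted equalizer).** Alice offers the null option and, for each $u\in[1,2H]$, the option
$$(\sigma_u,t_u)=\big((1-\gamma)u^{-\gamma},\ \gamma u^{1-\gamma}\big).$$

These options are the tangents to $u^{1-\gamma}$, so $f(u)=\min\{u,u^{1-\gamma}\}$ on $[0,2H]$. For $u\in(1,2H]$, the unique option optimal at $u$ is $(\sigma_u,t_u)$. It satisfies
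$$t_u=\frac{\gamma}{1-\gamma}\,\sigma_uu.\tag{2}$$

A posted price $q\le1$ earns Bob at most $1$. Against a price $q\in(1,2H)$, types below $q$ pay him nothing. Types above $q$ strictly prefer to visit Alice first, so he earns $R(q)f'(q)$. On $(1,H]$ this equals $(1-\gamma)q^{\eta\delta}$, which is nearly constant, and beyond $H$ it decreases. At $q=H$ it equals $(1-\gamma)M^\eta$, which exceeds $1$ for small $\eta$ because $\gamma<\eta^2$. So posting $H$ is adequate, and every adequate response earns
$$r\ge(1-\gamma)M^\eta\ge1.\tag{3}$$

The following lemma handles all other mechanisms of Bob.

**Lemma 5.2.** *Whatever menu Bob offers, each type $v\in(1,H]$ pays Alice at least $\frac{\gamma}{1-\gamma}\,v\varphi(v)$ in expectation.*

*Proof.* Let $\tau$ be the failure probability of the option this type takes from Bob.

If he visits Bob first, he pays Alice $\tau t_v$, and $\varphi(v)=\tau\sigma_v$. By (2), the bound holds with equality.

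Suppose he visits Alice first, and let $b=g(v)\ge\tau v$. If $b>1$, then $\varphi(v)=\sigma_b\tau$, and he pays her
$$t_b=\frac{\gamma}{1-\gamma}\,\sigma_bb\ge\frac{\gamma}{1-\gamma}\,v\varphi(v).$$
If $b\le1$, then $f(b)=b$ and $f(v)<v$. By Lemma 3.1, $\varphi(v)=0$, and there is nothing to prove. ∎

*Proof of Theorem 1.3.* Fix an adequate response, with revenue $r$, and let
$$I=\int_1^H\varphi(v)\,v^{\delta-1}\,dv.$$
Integrating Lemma 5.2 against the density gives
$$\mathsf{rev}_A\ge\frac{\gamma(1-\delta)}{1-\gamma}\,I.\tag{4}$$

For the total revenue, note that $R(q)\le\int_0^HR'(u)\,\mathbf 1[u<q]\,du$, with $R'\ge0$ on $[0,H]$. Also, $u<q(y)$ implies $y<\varphi(u)$. Hence Lemma 3.2 gives
$$\mathsf{rev}_A+r\le\int_0^HR'(u)\varphi(u)\,du\le1+\delta I.$$
Subtracting (4), and using $\delta(1-\gamma)-\gamma(1-\delta)=\delta-\gamma=\eta\delta$, we get
$$r\le1+\frac{\eta\delta}{1-\gamma}\,I.\tag{5}$$

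We first bound Bob's revenue. Lemma 3.4 gives $\varphi(v)\le rv^{-\delta}$ on $[1,H]$, so $\delta I\le r\delta\ln H=r\ln M$. By (3) and (5),
$$1\le r\le1+\frac{\eta\ln M}{1-\gamma}\,r.$$
Thus $r\to1$ as $\eta\to0$.

We next bound Alice's revenue. Use (5) to bound $I$ from below, substitute into (4), and apply (3):
$$\mathsf{rev}_A\ge\frac{\gamma(1-\delta)}{\eta\delta}\,(r-1)\ge(1-\eta)(1-\delta)\cdot\frac{(1-\gamma)M^\eta-1}{\eta}.$$
Since $\gamma<\eta^2$, the right side tends to $\ln M$. Theorem 1.2 gives $\mathsf{rev}_A\le r\ln(M/r)$, which has the same limit.

All these bounds are uniform over adequate responses. Dividing by $M=1/\beta_0$ shows that $(\alpha,\beta)\to(\beta_0\ln(1/\beta_0),\,\beta_0)$. ∎

*Proof of Corollary 1.4.* Take $\beta_0=1/e$. Alice can always offer the tilted equalizer, so every equilibrium has $\alpha\ge1/e-o(1)$ as $\eta\to0$. By Theorem 1.2, $\alpha\le\psi(\beta)\le1/e$. The continuous function $\psi$ attains the value $1/e$ only at $\beta=1/e$. Hence both shares tend to $1/e$. ∎

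## References

[ACK+24] E. R. Arunachaleswaran, N. Collina, S. Kannan, A. Roth, and J. Ziani. Algorithmic collusion without threats. arXiv:2409.03956, 2024.

[BGLS26] M. Babaioff, Y. Grofman, B. Lucier, and R. R. Saxena. On competing sellers with substitutable goods. arXiv:2611.06595, 2026.

[CS20] D. Condorelli and B. Szentes. Information design in the holdup problem. *Journal of Political Economy*, 128(2), 2020.

[GS83] J. R. Gelman and S. C. Salop. Judo economics: Capacity limitation and coupon competition. *Bell Journal of Economics*, 14(2), 1983.

[LRT+26] J. Liu, A. Rubinstein, E. N. Tas, S. M. Weinberg, and Q. Zhang. Single-item auctions with a monopolist intermediary. arXiv:2605.21934, 2026.

[LS25] B. Lucier and R. R. Saxena. Approximately optimal mechanism design for competing sellers. In *EC*, 2025. Full version: arXiv:2505.19453.

[MLJR26] A. Maiti, J. Liu, K. Jamieson, and L. J. Ratliff. Revisiting the Bertrand paradox via equilibrium analysis of no-regret learners. arXiv:2602.21620, 2026.

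[Mye81] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research*, 6(1), 1981.

[NP10] U. Nadav and G. Piliouras. No regret learning in oligopolies: Cournot vs. Bertrand. In *SAGT*, 2010.

## A Missing Proof from Section 4

*Proof of Proposition 4.2.* We use the lottery of [LS25] at a lower price. Rescale values so that $M=1$.

For $\lambda\in(0,1/3)$, let $p$ be the least price with $R(p)\ge\lambda$. It exists by upper semicontinuity. By left-continuity, $R(p)=\lambda$, and so $R\le\lambda$ on $[0,p]$. Distinct values of $\lambda$ give distinct prices, and there are only countably many atoms. We can therefore take $\lambda$ arbitrarily close to $1/3$ with no atom at $p$.

Alice offers the lottery $(1/2,\,p/2)$, so $f(u)=\min\{u,(u+p)/2\}$. Fix an adequate response with revenue $r$, and let $\theta=g'_-(p)$. Since $f'_-\ge1/2$ everywhere, Lemma 3.3 gives $r\ge1/2$. We show that $\mathsf{rev}_A\ge\lambda/2$.

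**Step 1: Buyer behavior.** We claim that every type $v>p$ has three properties:

- (a) $\varphi(v)\le\theta/2$.
- (b) He pays Alice at least $p\varphi(v)$.
- (c) If $P(v)>p(1-\varphi(v))$, he pays Alice $p/2$.

Let $(\tau,t)$ be his option from Bob. It is optimal at $v$ or at $f(v)$. Both exceed $p$, so $\tau\le\theta$ by (1). There are three cases.

If he visits Alice first and $g(v)>p$, he buys her lottery. He pays her $p/2$, and $\varphi(v)=\tau/2$. All three properties hold.

If he visits Alice first and $g(v)\le p$, then $\varphi(v)=0$ by Lemma 3.1, and $P(v)=g(v)\le p$. Properties (a) and (b) hold, and (c) is vacuous.

If he visits Bob first, he buys Alice's lottery upon failure. Thus $\varphi(v)=\tau/2$, and he pays her $p\varphi(v)$. Taking the same two options in the opposite order would leave $\varphi(v)$ unchanged, so it cannot lower his payment:
$$t+\frac{\tau p}2\le\frac p2+\frac t2.$$
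Hence $t\le p(1-\tau)$ and $P(v)=t+p\varphi(v)\le p(1-\varphi(v))$. Again (c) is vacuous.

**Step 2: The combined prices.** By (a), $q(y)\le p$ for $y\ge\theta/2$. Since $h=g$ on $[0,p]$, we have $\varphi(u)\ge\theta$ for $u<p$. So $q(y)\ge p$ for $y<\theta$.

Let $y^*$ be the least $y\in[0,1]$ with $\int_y^1q(s)\,ds\le p(1-y)$. The value $y=1$ qualifies, and a least value exists by monotone convergence. Let $J=(y^*,\theta/2)$, which may be empty, and put $z(y)=q(y)/p\ge1$ on $J$.

We have $q=p$ on $[\theta/2,\theta)$ and $q\ge0$ on $[\theta,1]$. The inequality defining $y^*$ therefore gives
$$\int_J\big(z(y)-1\big)\,dy\le1-\theta.\tag{6}$$

**Step 3: Alice's revenue.** By Lemma 3.2, a type $v>p$ with $\varphi(v)<y^*$ has $P(v)>p(1-\varphi(v))$. By (c), he pays Alice $p/2$. Together with (b), this shows that every type $v>p$ pays her at least
$$p\int_0^{\theta/2}\mathbf 1\big[\varphi(v)<y^*\ \text{ or }\ \varphi(v)>y\big]\,dy.$$
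For $y<y^*$, the indicator equals one for all $v>p$. For $y\in J$, it equals one for all $v\in(p,q(y))$. Since $p\Pr[v>p]=\lambda$,
$$\mathsf{rev}_A\ge\frac{\lambda\theta}2-\int_Jp\,S(q(y))\,dy.\tag{7}$$

**Step 4: Bob's revenue.** By Lemma 3.2 and Step 2,
$$\mathsf{rev}_A+r\le\lambda\Big(1-\frac\theta2\Big)+\int_0^{\theta/2}R(q(y))\,dy.$$
Subtract (7). Using $pS(q)=R(q)/z$ on $J$ and $R\le1$ elsewhere, we get
$$r\le\lambda(1-\theta)+\frac\theta2+\int_J\Big[R(q(y))\Big(1+\frac1{z(y)}\Big)-1\Big]\,dy.\tag{8}$$

On $J$ we have $R(q)\le\min\{1,\lambda z\}$, because $S(q)\le S(p)$. For $z\le3$, the bracket is therefore at most $(z-2)/3$, and for $z\ge3$ it is at most $1/z$. In both cases it is at most $(z-1)/6$. By (6),
$$\frac12\le r\le\lambda(1-\theta)+\frac\theta2+\frac{1-\theta}6=\frac12-\Big(\frac13-\lambda\Big)(1-\theta).$$
Hence $\theta=1$.

Now (6) gives $z=1$ almost everywhere on $J$, where the bracket in (8) equals $2\lambda-1<0$. Since $r\ge1/2$, the interval $J$ must be empty. Inequality (7) then gives $\mathsf{rev}_A\ge\lambda/2$, which is arbitrarily close to $1/6$. ∎
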